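\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\BPU}{\mathrm{BPU}}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sT}{\mathcal T}
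\newcommand{\ee}{\mathsf e}
\newcommand{\ff}{\mathsf f}
\newcommand{\sg}{\mathsf g}
\newcommand{\sR}{\mathsf R}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Bohr--Sommerfeld bases for a fixed complex structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A trinion decomposition of a Riemann surface attaches a non-Abelian theta function to each Bohr--Sommerfeld fibre of the space of $\SU(2)$-representations. Tyurin asserted that, for one special graph and large level, these functions form a basis. We prove that they do for every trivalent graph and every complex structure, as soon as the level exceeds a bound depending only on the genus and on the lengths of the cutting curves. All singular fibres are included. If the lengths are at most $c/\log g$, they form a basis at every level. The dependence on the lengths cannot be removed: at each sufficiently large level the functions are linearly dependent along a nonempty hypersurface of Teichm\"uller space.
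\end{abstract}

\section{Two quantizations of $R_g$}

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, let $R_g$ be the space of classes of $\SU(2)$-representations of $\pi_1(\Sigma)$, and let $L$ be the Chern--Simons line bundle on $R_g$ with its unitary connection \cite{RSW}. A point $I$ of Teichm\"uller space $\sT_g$ turns $R_g$ into the moduli space $R_I$ of semistable rank 2 bundles with trivial determinant. Complex quantization gives the space $H^0(R_I,L^k)$ of non-Abelian theta functions of level $k\ge1$, with its $L^2$ product. In \cite{T} this space is written $\sH_I^{k+2}$.

\subsection*{Bohr--Sommerfeld fibres}

Cut $\Sigma$ into trinions along $3g-3$ curves $C_e$, and let $\Gamma$ be the dual graph. An integer valued function $w$ on the edges is {\em admissible} of level $k$ if its three values at each vertex can be written
\begin{equation}\label{a}
w_1=a_2+a_3,\quad w_2=a_1+a_3,\quad w_3=a_1+a_2,\quad\text{with}\quad a_0+a_1+a_2+a_3=k,
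\end{equation}
for nonnegative integers $a_j=a_j(w)$. Write $W_k(\Gamma)$ for the set of these functions, and put
\[
\sL_w=\{\rho\in R_g\mid \tr\rho(C_e)=2\cos(\pi w_e/k)\text{ for all }e\}.
\]
We use the following results of Jeffrey and Weitsman \cite{JW}. A flat connection on a trinion is determined up to gauge by the conjugacy classes of its boundary holonomies. Hence $\sL_w$ is swept out by regluing fixed connections on the trinions by elements of $\prod_eZ_e$, where $Z_e\cong\U(1)$ or $\SU(2)$ is the centralizer of the holonomy along $C_e$. For $w\in W_k(\Gamma)$ the bundle $L^k$ has a covariant constant unit section $s_w$ over $\sL_w$. Finally $|W_k(\Gamma)|$ is the Verlinde number, so by \cite{BL,TUY}
\begin{equation}\label{verlinde}
|W_k(\Gamma)|=\dim H^0(R_I,L^k).
\end{equation}
Real quantization gives the space $\sH^k_\Gamma=\bigoplus_w\C\cdot s_w$.

As in \cite[Section 5]{T}, we weight $\sL_w$ by the half-form coming from the bi-invariant half-forms on the groups $Z_e$. We take its square to be the image $dm_w$ of the Haar probability measure of $\prod Z_e$. The construction of Borthwick, Paul and Uribe \cite{BPU} projects the resulting delta section to the holomorphic sections. We fix the following form of it, which makes sense on singular fibres too.

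\begin{dfn}
The map $\BPU_k\colon\sH^k_\Gamma\to H^0(R_I,L^k)$ is given by
\[
\langle\Psi,\BPU_k(s_w)\rangle=\ell_w(\Psi):=\int_{\sL_w}(\Psi,s_w)\,dm_w
\quad\text{for all }\Psi\in H^0(R_I,L^k).
\]
\end{dfn}

This map does not depend on the phases of the $s_w$. By (\ref{verlinde}), it is an isomorphism if and only if the linear forms $\ell_w$ are independent. In that case the vectors $\BPU_k(s_w)$ are the {\em Bohr--Sommerfeld basis}.

\subsection*{The main result}

By the length of $C_e$ we mean the length of the homotopic geodesic in the hyperbolic metric of $I$.

\begin{thm}\label{main}
Consider any trinion decomposition of a surface of any genus $g\ge2$.
\begin{enumerate}
\item For every $l>0$ there is $k_0(g,l)$ such that $\BPU_k$ is an isomorphism whenever $k\ge k_0(g,l)$ and all the $C_e$ have length at most $l$.
\item There is an absolute constant $c>0$ such that $\BPU_k$ is an isomorphism for all $k\ge1$ whenever all the $C_e$ have length at most $c/\log g$.
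\item The set $D_k\subset\sT_g$ where $\BPU_k$ is not an isomorphism is empty or a complex analytic hypersurface. The family $\{D_k\}$ is locally finite. Thus off one closed analytic hypersurface there are Bohr--Sommerfeld bases of all levels.
\item There is an absolute constant $k_1$ such that $D_k\ne\emptyset$ for all $k\ge k_1$.
\end{enumerate}
\end{thm}

By Bers' theorem \cite{Bu}, every Riemann surface has a trinion decomposition whose lengths are bounded in terms of $g$. Hence:

\begin{cor}
For $k\ge k_0(g)$, every Riemann surface of genus $g$ has a trinion decomposition, independent of $k$, which gives a Bohr--Sommerfeld basis of level $k$.
\end{cor}

\begin{rmk}
Tyurin \cite[Theorem 4.1]{T} states the identification for a special graph $\Gamma_0$ and for $k$ large in terms of the genus. Part (4) shows that for the map $\BPU_k$ no bound in terms of the genus alone is possible, whatever the graph. His argument appeals to the asymptotic orthogonality of the states of two fixed disjoint Lagrangians. That does not control about $k^{3g-3}$ fibres spaced $1/k$ apart; compare Nohara \cite[Remark 7.9]{N}. We do not use it, and we make no assertion about orthogonality. Our bound $k_0(g,l)$ is not effective, and we do not decide whether $D_k$ is empty for $k<k_1$.
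\end{rmk}

\begin{rmk}
Later comparisons of the two quantizations let the surface degenerate. Andersen \cite{A} maps $H^0(R_I,L^k)$ to the real quantization by a limit, at fixed $k$, of parallel transports of the Hitchin connection, as infinitely long cylinders are inserted along the $C_e$. Biswas and Hurtubise \cite{BH} degenerate $R_I$ to a toric variety. In Theorem~\ref{main} the surface is smooth and fixed, and the main issue is uniformity in $k$.
\end{rmk}

We test the forms $\ell_w$ on sections obtained by sewing, in the manner of \cite{S,TUY}. Sections 2--4 show that the resulting matrix decays exponentially off the diagonal, uniformly in $k$; this gives (2). Section 5 computes all local limits of the matrix as $k\to\infty$ and proves (1) and (3). Section 6 proves (4).

\section{Coherent states of the affine algebra}

Let $E,F,H$ be the usual basis of $\mathfrak{sl}_2$, and let $\epsilon_\pm$ be the standard basis of $\C^2$. For $0\le\la\le k$, let $M_\la$ be the integrable module of level $k$ of the affine algebra, with highest weight $\Lambda$, unit highest weight vector $v_\la$ and top component $U_\la=\operatorname{Sym}^\la\C^2$ (see \cite{K}). The positive roots $\beta=b_0\alpha_0+b_1\alpha_1$ have root vectors
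\[
\ee_\beta=Ez^n\ (n\ge0),\qquad Fz^n,\quad Hz^n/\sqrt2\ \ (n\ge1),
\]
with adjoints $\ff_\beta$; the simple ones are $\ee_1=E$ and $\ee_0=Fz$. Monomials in the $\ff_\beta$ span a real form of $M_\la$. This gives a symmetric bilinear form, for which the transpose of $\xi z^n$ is $\xi^tz^{-n}$.

On the weight space $\Lambda-n_0\alpha_0-n_1\alpha_1$ of $M_\la$ we have
\begin{equation}\label{weights}
H=\la+2n_0-2n_1,\qquad n_1\le2n_0+\la,\qquad n_0\le2n_1+k-\la .
\end{equation}
We call $N=n_0+n_1$ the {\em degree}. The part of degree $d$ has dimension at most $p(d)=e^{O(\sqrt d)}$, its dimension in a Verma module.

Let $\sK$ be the group generated by the two copies of $\SU(2)$ attached to $\alpha_0$ and $\alpha_1$. Modulo scalars it is the polynomial loop group. This is dense in the smooth loop group, which acts continuously and projectively on the completion of $M_\la$ \cite{PS}.

\begin{prop}\label{coh}
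There is a function $\kappa$, independent of $k$ and $\la$, with $\kappa(0)=1$ and $\kappa(d)=e^{o(d)}$, with the following property. If a linear form $V$ on $M_\la$ satisfies $|V(xv_\la)|\le1$ for all $x\in\sK$, then $|V(u)|\le\kappa(d)\|u\|$ for every weight vector $u$ of degree $d$.
\end{prop}

\begin{proof}
The torus which defines the bigrading $(n_0,n_1)$ preserves $\sK v_\la$. Averaging over it, we see that each weight component of $V$ satisfies the same hypothesis. Put $|v|_\infty=\sup_{x\in\sK}|\langle v,xv_\la\rangle|$; this norm is invariant under the smooth loop group. We must bound the best constant $\kappa_\nu$ in the inequality $\|v\|\le\kappa_\nu|v|_\infty$ on the weight space $\nu$. Clearly $\kappa_\Lambda=1$.

Suppose that $\nu\ne\Lambda$ is dominant, that is, $\nu_i=(\nu,\alpha_i)\ge0$. The Casimir operator gives
\begin{equation}\label{cas}
\sum_{\beta>0}\|\ee_\beta v\|^2=\bigl(n_0(\nu_0+1)+n_1(\nu_1+1)+(n_0-n_1)^2\bigr)\|v\|^2 .
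\end{equation}
The pair $\ee_\beta,\ff_\beta$ generates $\mathfrak{sl}_2$ or a Heisenberg algebra. Decompose $v=\sum_mv_{\beta,m}$ with $v_{\beta,m}\in\ff_\beta^m\ker\ee_\beta$. In both cases
\begin{equation}\label{string}
\|\ee_\beta v\|^2\le\sum_{m\ge1}m\bigl((\nu,\beta)+m+1\bigr)\|v_{\beta,m}\|^2 .
\end{equation}

Let $v'$ be the multiple of $\ee_\beta^mv_{\beta,m}$ with the same norm as $v_{\beta,m}$. By Schur orthogonality, $v'=\int f(x)\,xv\,dx$, where the integral is over $\SU(2)$, or over the Heisenberg group modulo its centre, and $f$ is a conjugate matrix coefficient times the formal dimension. The $L^1$ norm of $f$ is $\int_0^\infty\sqrt{\varpi(y)}\,dy$, where respectively
\[
\varpi(y)=\binom nm\Bigl(\frac y{n+1}\Bigr)^m\Bigl(1-\frac y{n+1}\Bigr)^{n-m}\mathbf 1_{y\le n+1}
\quad\text{or}\quad \varpi(y)=\frac{y^me^{-y}}{m!},
\]
with $n=(\nu,\beta)+2m$. Both are probability densities with second moment at most $(m+1)(m+2)$. Cauchy--Schwarz with weight $1+y^2$ gives $\|f\|_1\le4m$. Therefore $\|v_{\beta,m}\|\le4m\,\kappa_{\nu+m\beta}|v|_\infty$. Since $(\nu,\beta)+m+1\le2m\sum_ib_i(\nu_i+1)$, formulas (\ref{cas}) and (\ref{string}) give
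\begin{equation}\label{rec}
\kappa_\nu^2\le32\sum_{i:\,n_i>0}\frac1{n_i}\sum_{\beta,\,m\ge1}m^4\,b_i\,\kappa_{\nu+m\beta}^2 ,
\end{equation}
where only weights of $M_\la$ occur on the right.

Given $\ep>0$, choose an integer $D\ge64\sum_{\beta,m}m^4(b_0+b_1)e^{-\ep m(b_0+b_1)}$. We show by induction on the degree that
\[
\kappa_\nu^2\le D^{\min(n_0,D)+\min(n_1,D)}\,e^{\ep(n_0+n_1)} .
\]
If $\nu$ is not dominant, a simple reflection lowers one $n_i$ and preserves $\kappa_\nu$. If $\nu$ is dominant, the $i$th term of (\ref{rec}) gains a factor $1/D$: from $1/n_i$ if $n_i>D$, and otherwise because $b_i>0$ lowers $\min(n_i,D)$. This closes the induction. As $\ep$ is arbitrary, the proposition follows.
\end{proof}

\section{States of a trinion}

\subsection*{Sections over the space of connections}

We recall the standard formalism of \cite{RSW,ADW,GK}. For a compact Riemann surface $S$, possibly with boundary, let $\sA(S)$ be the space of $\mathfrak{su}_2$-valued 1-forms. It has the symplectic form $\omega(a,b)=-\frac1{2\pi}\int\tr(a\wedge b)$, the complex structure $*$ and the norm $\|a\|^2=\omega(a,*a)$. A {\em section of level $k$} is a function $\Phi$ on $\sA(S)$ which is holomorphic for the connection $\nabla_a=\partial_a-\frac{ik}2\omega(A,a)$. Cauchy's estimate on a complex line gives
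\begin{equation}\label{cauchy}
|\nabla_a\Phi|\le C\sqrt k\,\|a\|\sup|\Phi| .
\end{equation}

Maps $\sg\colon S\to\SL_2(\C)$ act on the right, $A\mapsto A^{\sg}$, through the operators $\bar\partial_A$. For $X\colon S\to\mathfrak{sl}_2$ with vector field $X^\#$, put
\[
\hat X=\nabla_{X^\#}+ik\mu_X,\qquad
\mu_X(A)=\frac1{2\pi}\int_{\partial S}\tr(XA)-\frac1{2\pi}\int_S\tr(XF_A).
\]
These operators act on sections, obey the Leibniz rule, and satisfy
\begin{equation}\label{comm}
[\hat X,\hat Y]=\widehat{[X,Y]}+\frac k{2\pi i}\int_{\partial S}\tr(X\,dY).
\end{equation}
For $\mathfrak{su}_2$-valued $X$, the flow of $\hat X$ preserves $\sup|\Phi|$. When $S$ is cut along circles, we allow piecewise smooth connections and continuous, piecewise smooth gauge transformations; then $\omega$ and $\mu_X$ are sums over the pieces.

If $S$ is closed, the $\hat X$ integrate to an action of the complex gauge group. For $S=\Sigma$, an invariant section restricts on flat connections to an element of $H^0(R_I,L^k)$. If $\Phi$ is invariant, $Y$ is $\mathfrak{su}_2$-valued and $A_s=A^{\exp(isY)}$, then
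\begin{equation}\label{KN}
\frac d{ds}\log|\Phi(A_s)|=k\mu_Y(A_s),\qquad \frac d{ds}\mu_Y(A_s)=-\|d_{A_s}Y\|^2 .
\end{equation}
So a flat connection maximizes $|\Phi|$ on its orbit. This is the convexity argument of Kempf--Ness and Donaldson \cite{D}.

A {\em trinion} is now the complement $P$ in $\PP^1$ of three analytic discs $\{|z_i|<1\}$ with disjoint closures and centres $p_i=0,1,\infty$. Let $\sG^+$ be the group of maps $P\to\SL_2(\C)$ whose boundary values extend holomorphically over the discs. Let $\sG^B$ be the subgroup where all $\sg(p_i)$ are upper triangular. Both groups are connected. We say that a connection has {\em boundary values} $\theta_i$ if near the $i$th circle it equals
\begin{equation}\label{std}
\tfrac i2\,\theta_iH\,d\varphi,\qquad\varphi=\arg z_i .
\end{equation}

\subsection*{Flat connections and Euclidean triangles}

Let $\sR=(\sR_1,\sR_2,\sR_3)$ be real symmetric traceless matrices with sum zero and eigenvalues $\pm\theta_i/2$, where $\theta_i\ge0$ and $\sum\theta_i<2$. We view $\sR$ as a plane triangle. Choose rotations $h_i$ with $h_i^{-1}\sR_ih_i=\theta_iH/2$. Write $[\zeta,\zeta']$ for the determinant of two vectors. If $\theta_i=w_i/k$ and $w_1w_2\ne0$, the cosine rule gives
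\begin{equation}\label{cos}
[h_1\epsilon_+,h_2\epsilon_+]^2=\frac{a_3(a_1+a_2+a_3)}{w_1w_2}.
\end{equation}
Continuity with respect to $P$ will refer to the Taylor coefficients of the $z_i$.

\begin{lem}\label{fuchs}
There is a flat connection $A_\sR=0^{\sg}$ with boundary values $\theta_i$, where $\sg\in\sG^+$ equals $\gamma_i(z_i)h_i$ on the $i$th disc. The Taylor coefficients of $\gamma_i$ depend continuously on $(\sR,P)$ and commute with the centralizer of $\sR$. The matrix $d_i=h_i^{-1}\gamma_i(0)h_i$ is positive diagonal, and equals $1$ if $\theta_i=0$.
\end{lem}

\begin{proof}
Consider the Fuchsian connection on the trivial bundle with residues $\sR_i$. Since $\theta_i<1$, it has unique local flat frames $Y_i(z_i)h_iz_i^{-\theta_iH/2}$ with $Y_i$ holomorphic and $Y_i(0)=1$. The $Y_i$ are continuous in $(\sR,P)$ and commute with the centralizer of $\sR$.

Changing a local coordinate multiplies the frame by a matrix $c^{\theta_iH/2}$, so we may use the coordinates $x$ and $1-x$ at $p_1$ and $p_2$. By Gauss' hypergeometric connection formula, the transition matrix between the first two frames is obtained from $h_2^{-1}h_1$ as follows. The entry belonging to the eigenvalues $\alpha$ of $\sR_1$ and $\beta$ of $\sR_2$ is multiplied by
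\[
c_{\pm\pm}=\frac{(-2\alpha)!\,(2\beta)!}{(\beta-\alpha+\theta_3/2)!\,(\beta-\alpha-\theta_3/2)!},
\]
where the subscripts are the signs of $\beta$ and $\alpha$. These numbers are positive and continuous. Put $d_i=\operatorname{diag}(x_i,x_i^{-1})$, where
\[
(x_1/x_2)^2=c_{--}/c_{++},\qquad(x_1x_2)^2=c_{+-}/c_{-+}.
\]
After multiplying the frames by the $d_i$, the transition matrix is a rotation. Also $x_i=1$ if $\theta_i=0$.

Treat the pair $(1,3)$ in the same way. For a nondegenerate triangle the monodromy is irreducible, so it has only one invariant metric of determinant 1, and the two values of $d_1$ agree. By continuity they always agree. Thus the three frames $Y_ih_id_i|z_i|^{-\theta_iH/2}$ are unitary for one parallel metric. Extend them to a special unitary frame $\sg$ on $P$, and put $\gamma_i=Y_ih_id_ih_i^{-1}$.
\end{proof}

\subsection*{Highest weight sections}

A section $\Phi$ on $\sA(P)$ has {\em highest weight} $\la=(\la_1,\la_2,\la_3)$ if
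\[
\hat X\Phi=\sum_i\la_iX(p_i)_{11}\,\Phi\quad\text{for all }X\in\operatorname{Lie}\sG^B .
\]
By (\ref{comm}), three commuting affine algebras act on the sections killed by all $\hat X$ with $X|_{\partial P}=0$.

Choose a map $P\to\U(2)$ whose boundary values are $\left(\begin{smallmatrix}0&1\\z_1&0\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&1\\z_2&0\end{smallmatrix}\right)^{-1}$ and $1$. Its adjoint action on $\sA(P)$ lifts to sections, preserving $\sup|\Phi|$, and exchanges $\alpha_0$ and $\alpha_1$ on the first two circles. We call this a {\em flip}. It replaces $\la$ by $(k-\la_1,k-\la_2,\la_3)$, that is, it exchanges $a_0$ with $a_3$ and $a_1$ with $a_2$. It acts in the same way on boundary values $\theta_i=\la_i/k$. There is a flip for each pair of circles.

On $\PP^1$ there is an invariant section of level 1 which equals 1 at $A=0$ and vanishes exactly at the nontrivial holomorphic bundles \cite{GK}. The orbit of $0$ is dense, so by (\ref{KN}) this section is bounded by 1. By (\ref{cauchy}) it extends to $L^2$ connections. Its restriction to connections vanishing on the discs is a $\sG^+$-invariant section $\phi_0$ on $\sA(P)$.

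On the dense open orbit $0^{\sG^+}$ put
\begin{equation}\label{phi}
\phi_3(0^{\sg})=\phi_0(0^{\sg})\,[\sg(p_1)\epsilon_+,\sg(p_2)\epsilon_+],
\end{equation}
and define $\phi_1,\phi_2$ similarly. Then $\phi_3$ has highest weight $(1,1,0)$. The dense set $\phi_0\phi_1\phi_2\phi_3\ne0$ is a single $\sG^B$-orbit, because $\SL_2(\C)$ is transitive on triples of distinct lines. So a highest weight section is determined by its level and weight up to a scalar. In particular $\phi_1,\phi_2,\phi_3$ are multiples of the flips of $\phi_0$, and extend to bounded sections on $\sA(P)$. (The $\phi_j$ correspond to the coordinates on the space $\PP^3$ which Hurtubise and Jeffrey \cite{HJ} attach to a trinion.)

\begin{prop}\label{trinion}
For an admissible triple $\la$, put $\Phi_\la=\mathsf n_\la\prod_j\phi_j^{a_j(\la)}$, with $\mathsf n_\la>0$ chosen so that $\sup|\Phi_\la|=1$.
\begin{enumerate}
\item $|\Phi_\la(A)|=1$ for every flat $A$ with boundary values $\la_i/k$.
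\item $\Phi_\la$ generates the module $M_{\la_1}\otimes M_{\la_2}\otimes M_{\la_3}$. Evaluation at any $A\in\sA(P)$ is thus a linear form $V^\la(A)$ on this module. For weight vectors $u_i$ of degrees $N_i$,
\begin{equation}\label{bound}
|V^\la(A)(u_1\otimes u_2\otimes u_3)|\le\prod_i\kappa(N_i)\|u_i\| .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(2) By (\ref{phi}), $\ff_1^2\phi_j=0$ on each circle. Applying flips gives $\ff_0^2\phi_j=0$. So $\ff_0$ and $\ff_1$ act nilpotently on $\Phi_\la$. The highest weight module it generates is therefore integrable, hence irreducible \cite[Corollary 10.4]{K}. The group $\sK^3$ acts on it by flows which preserve $\sup|\Phi|$. Apply Proposition~\ref{coh} to each factor in turn.

(1) Two such connections differ by a gauge transformation whose boundary values centralize (\ref{std}). These centralizers act on $v_{\la_i}$ by characters, so $|\Phi_\la|$ has the same value at both.

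Suppose first that all $a_j>0$, and take $A=A_\sR$. By (\ref{cos}) and (\ref{phi}), its $\sG^B$-orbit is dense. Extend $A$ by (\ref{std}) over the punctured discs, regarded as half-infinite cylinders. Extend $\sg\in\sG^B$ by $|z_i|^{\theta_iH/2}\sg(z_i)|z_i|^{-\theta_iH/2}$. This extension fixes $A$ on the cylinders. Since $0<\theta_i<1$, it converges exponentially to a diagonal matrix on each of them.

Consider the group of all gauge transformations of the completed surface with such exponential convergence. It acts on the connections $A+a$ with $a$ exponentially decaying, and it admits polar decomposition. Since $\omega(d_AX,d_AY)=0$ by Stokes' theorem, it has the equivariant moment map
\[
\tilde\mu_X(A+a)=\omega(a,d_AX)+\tfrac12\omega(a,[a,X]).
\]
Thus $k\im\tilde\mu_{\sg^{-1}\delta\sg}(A^{\sg})$ is the differential of the Kempf--Ness function on this group. By the second formula of (\ref{KN}), that function is maximal at $\sg=1$.

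For $a$ supported in $P$ and $X\in\operatorname{Lie}\sG^B$, we have $\tilde\mu_X=\mu_X-\mu_X(A)$ and $ik\mu_X(A)=\sum\la_iX(p_i)_{11}$. So on $\sG^B$ the Kempf--Ness function is $\log|\Phi_\la(A^{\sg})|$, up to a constant. This proves (1) when all $a_j>0$.

In other words, for all rational $t$ in the open simplex, $\prod|\phi_j|^{t_j}$ is maximal at a flat connection with the corresponding boundary values. These connections can be chosen in a compact family, and the $\phi_j$ are bounded. Letting $t\to a(\la)/k$ gives the general case.
\end{proof}

Write $V^{(j)}$ for the linear form of level 1 attached to $\phi_j$.

\begin{lem}\label{cont}
The forms $\phi_0(A_\sR)^{-1}\,V^{(j)}(A_\sR)\circ(h_1,h_2,h_3)^{-1}$ depend only on $(\sR,P)$. They are continuous in $(\sR,P)$ and invariant under the centralizer of $\sR$ in $\SU(2)$. On the top components they equal $1$ for $j=0$, and $[\gamma_1(0)\zeta_1,\gamma_2(0)\zeta_2]$ for $j=3$, and similarly for $j=1,2$.
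\end{lem}

\begin{proof}
The last assertion follows from (\ref{phi}). Let $X$ be a rational $\mathfrak{sl}_2$-valued function with poles at the $p_i$. The vector field of $\sg^{-1}X\sg$ vanishes at $A_\sR$. So our form is an eigenvector for $(\gamma_i^{-1}X\gamma_i)_i$, with eigenvalue the constant term of $\sum_i\tr(\sR_i\gamma_i^{-1}X\gamma_i)$. The principal parts of $\gamma_i^{-1}X\gamma_i$ are arbitrary. By induction on $n_0$, these identities determine the form from its top component, using finitely many Taylor coefficients at each step. Now apply Lemma~\ref{fuchs}.
\end{proof}

\section{Sewing and the Bohr--Sommerfeld matrix}

Present $(\Sigma,I)$ as a union of trinions $P_v$ and necks $[0,1]\times\R/2\pi\Z$. The $e$th neck has the complex coordinate
\[
z=q_e^xe^{i\varphi},\qquad\text{where }q_e^x=e^{2\pi i\tau_ex},
\]
and its modulus is $\im\tau_e>0$. The boundary coordinates of the adjacent trinions are $e^{i\varphi}$ at $x=0$ and $e^{-i\varphi}$ at $x=1$. At $x=1$ we glue the bundles by the Weyl element, which acts on $\mathfrak{sl}_2$ by $\xi\mapsto-\xi^t$. Then (\ref{std}) has the same form on both sides.

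The bilinear form identifies operators on $M_\la$ with tensors in $M_\la\otimes M_\la$. We write $\langle\ ,\ \rangle$ for contraction according to $\Gamma$.

\begin{prop}\label{sew}
For each $\la\in W_k(\Gamma)$ there is an invariant section $\Psi_\la$ with the following property. If $A$ equals $\frac i2\theta_eH\,d\varphi$ on the necks, with $0\le\theta_e\le1$, then
\begin{equation}\label{psi}
\Psi_\la(A)=\Bigl\langle\bigotimes_vV^\la(A|_{P_v}),\bigotimes_eK_e\Bigr\rangle,\qquad
K_e=q_e^{(1-\theta_e)n_0+\theta_en_1+(k\theta_e-\la_e)^2/4k}.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{weights}) and (\ref{bound}), the series converges uniformly in $A$ and $\theta$. By (\ref{cauchy}), it can be differentiated termwise.

On a neck, the solutions of $\bar\partial_AX=0$ are topologically spanned by $q^{j\theta x}\xi z^n$, where $[H,\xi]=2j\xi$. For these, the contribution of the neck to $\mu_X$ vanishes. The two trinions contribute $(\xi z^n)K-q^{n+j\theta}K(\xi z^n)$, which is zero. So on the slice where all $\theta_e=\frac12$, the right side of (\ref{psi}) is invariant under the connected group of gauge transformations holomorphic on the necks.

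These are all the transformations which take a point of the slice into the slice. Since holomorphic bundles on an annulus are trivial, every connection can be moved into the slice, locally holomorphically in parameters. This defines $\Psi_\la$.

To reach other values of $\theta$, take $X=-\pi i\tau xH$ on one neck and $X=0$ on the others, and extend $X$ over the trinions. Its flow increases $\theta$ at unit speed. Invariance of the right side of (\ref{psi}) under this flow means $\partial_\theta K=\pi i\tau(k\theta-H)K$, which holds by (\ref{weights}).
\end{proof}

Fix flat connections $A_{v,w}$ on $P_v$ with boundary values $w_e/k$. The group $Z_e$ is the diagonal $\U(1)$ if $0<w_e<k$. It is the $\SU(2)$ of $\alpha_1$ if $w_e=0$, and that of $\alpha_0$ if $w_e=k$. Regluing by $Z_e$ is effected by gauge transformations of one adjacent trinion. The covariant derivative along this motion is $\hat X-ik\mu_X(A_{v,w})$; in particular $H$ acts as $H-w_e$.

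Integration over $Z_e$ therefore inserts in (\ref{psi}) an orthogonal projector $\Pi_{w_e}$. Its image is the subspace $H=w_e$ if $0<w_e<k$, and the $Z_e$-invariant part of that subspace otherwise. On this subspace the exponent in (\ref{psi}) equals $N/2+\delta(\la_e)-\delta(w_e)$, where $\delta(x)=x(x-k)/4k$. Put $r_e=q_e^{1/2}$. For a suitable phase of $s_w$ we get
\begin{equation}\label{B}
\begin{gathered}
\ell_w(\Psi_\la)=B_{w\la}\prod_eq_e^{\delta(\la_e)-\delta(w_e)},\\
B_{w\la}=\Bigl\langle\bigotimes_vV^\la(A_{v,w}),\bigotimes_e\Pi_{w_e}r_e^N\Bigr\rangle .
\end{gathered}
\end{equation}
If $B$ is invertible, then by (\ref{verlinde}) the $\Psi_\la$ form a basis and $\BPU_k$ is an isomorphism.

The terms of degree zero in (\ref{B}) form a diagonal matrix $B^0$. By Proposition~\ref{trinion}(1), its diagonal entries have modulus 1. A term of degree $d$ on the edge $e$ requires $w_e-\la_e\in\{-2d,-2d+4,\dots,2d\}$. So (\ref{bound}) gives the following estimate.

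\begin{prop}\label{band}
Put $\eta(r)=\sum_{d\ge1}(d+1)p(d)\kappa(d)^2r^d$, which converges for $r<1$. For all $k$ and all trinions, every absolute row sum and column sum of $B-B^0$ is at most
\[
\prod_e\bigl(1+\eta(|r_e|)\bigr)-1 .
\]
If $\max|r_e|\le r<1$, the series (\ref{B}) converge uniformly, and $|B_{w\la}|\le Ce^{-|w-\la|/C}$ with $C=C(g,r)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By the collar theorem \cite{Bu}, geodesics of length at most $l\le1$ have disjoint collars of modulus at least $c'/l$. Take these as necks. If $l\le c/\log g$ with $c$ small, then $(1+\eta(e^{-\pi c'/l}))^{3g-3}<2$. So $B$ is diagonally dominant for every $k$.
\end{proof}

\section{Large level and singular fibres}

We prove Theorem~\ref{main}(1) by the method of limit operators (see \cite{RRS}). Choose as necks the hyperbolic collars whose boundary length is the mean of the length of the geodesic and the boundary length of the standard collar. Their moduli are bounded below in terms of $l$. The complementary trinions depend continuously on their three lengths in $[0,l]^3$ and on the origins of the boundary circles, so they lie in a compact family. We choose the origins so that $r_e>0$.

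Suppose that the assertion fails. Then there are a graph $\Gamma$, a sequence of such surfaces with $k\to\infty$, and relations
\begin{equation}\label{rel}
\sum_wy_wB_{w\la}=0\quad\text{for all }\la,\qquad\max_w|y_w|=|y_o|=1,
\end{equation}
where $o\in W_k(\Gamma)$ depends on $k$. We pass to subsequences freely. Thus the trinions converge, $r_e$ converges in $[0,1)$, each $a_j(o)$ is constant or tends to infinity, and all ratios of the $a_j(o)$ converge in $[0,\infty]$.

Let $\sC$ be the set of sequences of the form $o+(\text{a fixed vector})$ which are admissible for large $k$. For $w,\la\in\sC$ we may assume that $y_w$ and $B_{w\la}$ converge. By Proposition~\ref{band}, their limits satisfy (\ref{rel}) on $\sC$.

At each vertex apply a flip, if necessary, to make $a_0(o)$ the largest of the $a_j(o)$. Call a half-edge {\em small} if its value of $o$ is now constant, and {\em large} otherwise. The two halves of an edge are of the same kind. A flip preserves $N$ and the bilinear form, and carries $\Pi_w$ to $\Pi_{k-w}$. The two halves of a small edge are flipped alike. Flipping just one half of a large edge only relabels the roots and reverses the action of $\U(1)$ there. We therefore omit flips from the notation.

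The {\em type} of a vertex is the number of constant $a_j(o)$. Vertices of types 0 and 1 have no small half-edges, those of type 2 have one, and those of type 3 have three.

\subsection*{The limit of a module}

Fix an edge $e$, and let $\Lambda$ be the highest weight belonging to $o_e$. Consider all positive roots $\beta$, omitting $\alpha_1$ if $e$ is small. For these roots $(\Lambda,\beta)\to\infty$. Let $\tilde\ee_\beta,\tilde\ff_\beta$ be $\ee_\beta,\ff_\beta$ divided by $\sqrt{(\Lambda,\beta)}$.

In each fixed degree of $M_{\la_e}$ these operators are bounded, and $[\tilde\ee_\beta,\tilde\ff_\beta]\to1$. All other commutators tend to zero, because $(\Lambda,\beta\pm\beta')$ is negligible compared with $(\Lambda,\beta)(\Lambda,\beta')$. Hence the Poincar\'e--Birkhoff--Witt monomials identify $M_{\la_e}$, degree by degree and asymptotically isometrically, with
\[
\operatorname{Sym}\sN_e\quad(e\text{ large}),\qquad U_{\la_e}\otimes\operatorname{Sym}\sN_e\quad(e\text{ small}).
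\]
Here $\sN_e$ is the Hilbert space with orthonormal basis $\tilde\ff_\beta$. Put $G_e=\U(1)$ if $e$ is large and $G_e=\SU(2)$ if $e$ is small. This group acts on $\sN_e$ by the adjoint action.

We record a linear form on $M_{\la_e}$ by its formal generating series, namely its value on
\begin{equation}\label{gen}
\exp\Bigl(\sum_{\beta\ne\alpha_1}u_\beta\tilde\ff_\beta\Bigr)\zeta^{\la_e}.
\end{equation}
Here $\zeta=\epsilon_++u_{\alpha_1}o_e^{-1/2}\epsilon_-$ if $e$ is large, while $\zeta\in\C^2$ is a free variable if $e$ is small.

\subsection*{The limit of a trinion}

Fix a vertex $v$. For $w\in\sC$ take $A_{v,w}=A_{\sR(w)}$. This is possible because $\sum\theta_i\le\frac32+o(1)$. We fix the orientation of the triangle and the direction of one side, choosing a large side if there is one. Then $\sR(w)$ tends to a limit independent of $w$. By (\ref{cos}), so do the rotations $h_i$ of the large sides, with consistent choices of sign. Write $h_w$ for the collection of rotations of the small sides; its limit does depend on $w$.

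Let $G_v$ be $\{\pm1\}$ for type 0, and $\SU(2)$ for type 3. For types 1 and 2, formula (\ref{cos}) shows that the large sides become collinear, and we let $G_v\cong\U(1)$ be the centralizer of their common line. In every case $G_v$ centralizes $\lim\sR(w)$. It maps to each adjacent $G_e$, by inclusion on a small side and by conjugation with $\lim h_i$ on a large side.

\begin{lem}\label{limit}
There are a $G_v$-invariant quadratic form $Q_v$ in the variables $u$, and sequences of nonzero numbers $c_w$ and $c'_\la$, such that coefficient by coefficient
\[
V^\la(A_{v,w})\circ h_w^{-1}=c_wc'_\la\bigl(J_v\,e^{Q_v}+o(1)\bigr)\qquad\text{for }w,\la\in\sC .
\]
The factor $J_v$ is as follows.
\begin{itemize}
\item Type $0$: $J_v=1$.
\item Type $1$, with $a=a_3$ constant, say: $J_v=(\sqrt{a(w)}+\xi)^{a(\la)}e^{-\sqrt{a(w)}\,\xi}$ for a fixed linear form $\xi$. Only the term in $\xi^{a(\la)-a(w)}$ survives the projectors $\Pi_{w_e}$.
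\item Type $2$, with the first side small, say: $J_v=[\zeta_1,h_2\epsilon_+]^{a_3(\la)}[\zeta_1,h_3\epsilon_+]^{a_2(\la)}$, where $h_2\epsilon_+\perp h_3\epsilon_+$ denote the limit vectors.
\item Type $3$: $J_v=[\zeta_2,\zeta_3]^{a_1(\la)}[\zeta_1,\zeta_3]^{a_2(\la)}[\zeta_1,\zeta_2]^{a_3(\la)}$.
\end{itemize}
\end{lem}

\begin{proof}
By the Leibniz rule, the generating series equals
\[
\mathsf n_\la\,\phi_0(A_{v,w})^k\prod_jf_{j,w}^{a_j(\la)},
\]
where $f_{j,w}$ is the series of $V^{(j)}(A_{v,w})\circ h_w^{-1}/\phi_0(A_{v,w})$, with the variables scaled as in (\ref{gen}). By Lemma~\ref{cont}, its coefficients before scaling have limits independent of $w$, and the limit forms are $G_v$-invariant.

Suppose first that $a_j\to\infty$. Then $f_{j,w}$ involves no free variable $\zeta$. Let $s_{j,w}$ be its constant term. We have $s_{0,w}=1$. For $j=3$, say, $s_{3,w}$ is the square root of (\ref{cos}) times a factor with a nonzero limit independent of $w$. Hence $s_{3,w}/s_{3,o}\to1$ and $|s_{3,w}|\asymp\sqrt{a_3/m}$, where $m=\min(o_1,o_2)\ge a_3(o)$. Each variable in $f_{3,w}$ carries a factor $O(m^{-1/2})$, and each variable in $f_{0,w}$ a factor $O(k^{-1/2})$.

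Consequently the part of $f_{j,w}/s_{j,w}$ of order $n$ in $u$ is $a_j^{-n/2}$ times a form whose limit is independent of $w$. Therefore
\[
a_j(\la)\log(f_{j,w}/s_{j,w})=\Xi_{j,w}+Q_j+o(1),
\]
where $Q_j$ is a fixed $G_v$-invariant quadratic form and $\Xi_{j,w}$ is $a_j(w)$ times the linear part of $f_{j,w}/s_{j,w}$. Let $Q_v=\sum Q_j$ and $\Xi_w=\sum\Xi_{j,w}$, summed over these $j$. The constants split as required, because
\[
s_{j,w}^{a_j(\la)}=s_{j,w}^{a_j(o)}\,s_{j,o}^{a_j(\la)-a_j(o)}(1+o(1)).
\]

Now let $a_j$ be constant. In types 2 and 3, $f_{j,w}$ tends to a fixed nonzero multiple of the bracket in the statement. In type 1, formula (\ref{cos}) gives $\sqrt m\,f_{3,w}\to C(\sqrt{a(w)}+\xi)$, where $C\ne0$ and the linear form $\xi$ do not depend on $w$.

It remains to find $\Xi_w$, whose summands may be unbounded. By Proposition~\ref{trinion}(1), $|\Phi_w|$ is maximal at $A_{v,w}$, so $\nabla\Phi_w=0$ there. The functions $\mu_X$ for the negative root vectors also vanish there. So for $\la=w$, and $\zeta_i=h_i\epsilon_+$ on the small sides, the generating series has no linear term. This gives $\Xi_w\to-\sqrt{a(w)}\,\xi$ in type 1, and $\Xi_w\to0$ in the other types.

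Finally, in type 1 the group $G_v$ is generated by $H_1+H_2-H_3$. This operator equals $2a(\la)$ on the highest weight vector and $2a(w)$ on the image of the projectors. By invariance of the limit of $V^{(3)}$, every root vector occurring in $\xi$ lowers it by 2.
\end{proof}

\subsection*{The limit matrix}

From now on $y_w$, $B_{w\la}$, $r_e$ and $h_w$ denote limits. Choose $w^*\in\sC$ with $y_{w^*}\ne0$ as follows. First minimize the sum of the numbers $a(w)$ over the vertices of type 1. Subject to this, minimize the sum of the $w_e$ over the small edges. Both sums are nonnegative integers, so this is possible.

Let $\sC'$ consist of the $\la\in\sC$ which have the same $a$ as $w^*$ at each vertex of type 1, and the same value as $w^*$ on each edge with $r_e=0$. We claim that
\begin{equation}\label{rel2}
\sum_{w\in\sC'}y_wB_{w\la}=0\quad\text{for all }\la\in\sC'.
\end{equation}
Indeed, let $y_w\ne0$ and $w\notin\sC'$. Then either $w_e\ne\la_e$ on an edge with $r_e=0$, or, by minimality, $a(w)>a(\la)$ at some vertex of type 1. In the first case $B_{w\la}=0$ by (\ref{B}). In the second case $J_v$ has a nonzero constant term, so $c_wc'_\la$ is bounded, and no term of $J_v$ survives the projectors. The other vertices are bounded by (\ref{bound}), so again $B_{w\la}=0$.

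For $w,\la\in\sC'$ we may replace $J_v$ by 1 at the vertices of type 1. Then $J_v=J_v^\la$ depends only on $\la$. Rescale it so that its maximum modulus on unit vectors $\zeta_i$ is 1. Since $V^\la(A)$ is bounded by 1 on the $\sK^3$-orbit of the highest weight vector, Proposition~\ref{trinion}(1) gives
\[
\limsup|c_wc'_\la|\le1,\qquad|c_\la c'_\la J_v^\la(h_\la\epsilon_+)|\to1 .
\]
Normalizing $c_o$ is not needed; we normalize $c_{w^*}=1$. It follows that all $c_w$ and $c'_\la$ have limits of modulus 1, and that $|J^\la_v(h_\la\epsilon_+)|=1$. We now write $c_w$ and $c'_\la$ for the products of these limits over the vertices.

Let $\pi_{\la_e}$ be the representation $U_{\la_e}$ of $G_e$ if $e$ is small, and the character of weight $\la_e-o_e$ if $e$ is large. On $\sN_e$ let $O_e=r_e^{2n_0}$ if $e$ is small and $O_e=r_e^N$ if $e$ is large. Define functions on $\prod G_e$ by
\[
S_\la(x)=\Bigl\langle\bigotimes_vJ_v^\la,\bigotimes_e\pi_{\la_e}(x_e)\Bigr\rangle,\qquad
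\Delta(x)=\Bigl\langle\bigotimes_ve^{Q_v},\bigotimes_e\operatorname{Sym}(O_ex_e)\Bigr\rangle .
\]
Put $\rho_e=r_e^{1/2}$ if $e$ is small and $r_e>0$, and $\rho_e=1$ otherwise. Let $\Omega\subset\prod G_e^\C$ be the compact set where $\|x_e\|\le\rho_e^{-1}$ for all $e$.

\begin{lem}\label{gauss}
The function $\Delta$ is invariant under $\prod G_v$. It is holomorphic and nowhere zero in a neighbourhood of $\Omega$.
\end{lem}

\begin{proof}
Invariance follows from Lemma~\ref{limit}. Write $\sum Q_v=\frac12u^t\mathsf Zu$ on the direct sum of the spaces $\sN_e$ over all half-edges. By (\ref{bound}), the components of $e^{\sum Q_v}$ grow subexponentially in the degree. So $t^Ne^{\sum Q_v}$ lies in Fock space for every $t<1$. A Gaussian lies in Fock space exactly when its matrix is Hilbert--Schmidt of operator norm less than 1 \cite{Be}. Thus $t^N\mathsf Zt^N$ has this property.

Let $\mathsf O(x)$ be the symmetric matrix which pairs the two halves of each edge by $O_ex_e$. For $x\in\Omega$, each block has norm at most $r_e<1$, and it decays exponentially in $N$. So $t^{-N}\mathsf O(x)t^{-N}$ has the same property, for $x$ near $\Omega$ and $t$ near 1. The formula for the pairing of two Gaussians \cite{Be} gives $\Delta(x)=\det(1-\mathsf Z\mathsf O(x))^{-1/2}$, which is holomorphic and nonzero.
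\end{proof}

For a function $f$ on $\Omega$, put
\[
\ell'_w(f)=\int f(x(t))\,\chi_w(t)^{-1}\,dt .
\]
The integral is over $t\in\prod Z_e$. On a large edge $x_e(t)=t_e$, and $\chi_w$ has weight $w_e-o_e$. On a small edge $x_e(t)=h\,t_e\,\rho_e^{-H}h'^{\,t}$, where $h,h'$ are the components of $h_w$ at its two ends, and $\chi_w$ has weight $w_e$. Since $N=2n_0+(\la_e-H)/2$, formula (\ref{B}) becomes in the limit
\begin{equation}\label{Blim}
B_{w\la}=c_wc'_\la\,\rho^\la\,\ell'_w(\Delta S_\la)\qquad\text{for }w,\la\in\sC',
\end{equation}
where $\rho^\la=\prod_{e\text{ small}}\rho_e^{\la_e}$.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Consider the functions on $\prod G_e$ which transform under $\prod G_v$ by the same character as $S_{w^*}$, and which have isotype $\pi_{w_e^*}$ in the variables with $r_e=0$. By the Peter--Weyl theorem, the $S_\la$ with $\la\in\sC'$ form an orthogonal basis of this space. Indeed, the transformation rule imposes the parity condition at a vertex of type 0, and fixes $a(\la)$ at a vertex of type 1. At a vertex of type 2 it selects one weight vector of $U_{\la_1}$, and at a vertex of type 3 the Clebsch--Gordan invariant. These exist exactly when the constant $a_j(\la)$ are nonnegative integers.

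By Lemma~\ref{gauss}, the function $S_{w^*}/\Delta$ belongs to this space and is holomorphic near $\Omega$. The $L^2$ norms of the $S_\la$ are bounded below by an inverse polynomial in $|\la-o|$. So Cauchy's estimates give an expansion
\[
S_{w^*}/\Delta=\sum_{\la\in\sC'}b_\la\,\rho^\la S_\la,\qquad\sum|b_\la|<\infty,
\]
which converges uniformly on $\Omega$. Multiply (\ref{rel2}) by $b_\la/c'_\la$ and sum over $\la$. The double series converges absolutely by Proposition~\ref{band}. By (\ref{Blim}) we get
\[
\sum_{w\in\sC'}y_wc_w\,\ell'_w(S_{w^*})=0 .
\]
Now $\ell'_w(S_{w^*})$ vanishes unless $w_e=w^*_e$ on all large edges and $w_e\le w_e^*$ on all small edges. By the choice of $w^*$, only the term $w=w^*$ remains. But
\[
\rho^{w^*}\,|\ell'_{w^*}(S_{w^*})|=\prod_v|J_v^{w^*}(h_{w^*}\epsilon_+)|=1 .
\]
Thus $y_{w^*}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
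The spaces $H^0(R_I,L^k)$ form a holomorphic vector bundle over $\sT_g$, on which evaluation at a fixed flat connection is holomorphic \cite{ADW,H}. Neither $s_w$ nor $dm_w$ depends on $I$. So $D_k$ is the zero set of the holomorphic section $\bigwedge_w\ell_w$ of a line bundle. By (2), this section is not identically zero. By (1), a compact subset of $\sT_g$ meets only finitely many $D_k$.
\end{proof}

\section{Exceptional complex structures}

We find points of $D_k$ by twisting and stretching along a curve which crosses the decomposition.

\subsection*{Reduction to a four-holed sphere}

Fix $m_0$ with $\eta(e^{-\pi m_0})<1$. Fix also, once and for all, a four-holed sphere $S$ made of two trinions and a neck of modulus greater than $m_0$. The core $C$ of this neck separates the holes $1,2$ from $3,4$. Let $C'$ be a curve which meets $C$ twice and separates $2,3$ from $1,4$. Present $S$ a second time as two trinions and a neck around $C'$, with parameter $\tau_0$.

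The graph $\Gamma$ has an edge which is not a loop. Build $\Sigma$ from $S$, placed around this edge, and further fixed trinions, joined by necks with parameter $iT$. Let the parameter $\tau$ of the neck around $C'$ vary over the upper half plane. Replacing $C$ by $C'$ gives a graph $\Gamma'$, with sections $\Psi'_\la$ as in Proposition~\ref{sew}. Put
\[
\mathsf M_{w\la}(\tau,T)=\ell_w(\Psi'_\la),\qquad w\in W_k(\Gamma),\quad\la\in W_k(\Gamma').
\]
By (\ref{psi}), this matrix is holomorphic in $\tau$.

Fix $k$ and let $T\to\infty$. On each of the long necks, $K_e$ with $\theta_e=w_e/k$ tends to the projector onto $v_{\la_e}$ if $\la_e=w_e$, and to zero otherwise. So $\mathsf M(\tau,T)$ converges locally uniformly to a block diagonal matrix $\mathsf M(\tau)$. The blocks are indexed by the values on the edges common to $\Gamma$ and $\Gamma'$.

\begin{lem}\label{nonzero}
The function $\det\mathsf M(\tau)$ is not identically zero.
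\end{lem}

\begin{proof}
Form the analogous limit matrix using the fibres of $\Gamma'$. By Proposition~\ref{band} it is invertible for $\im\tau>m_0$, hence for all $\tau$ outside a discrete set. Choose such a $\tau$ so close to $\tau_0$ that there is still a neck of modulus greater than $m_0$ around $C$. For large $T$ we then have $|b|\le C_1\sup_{R_g}|\sum b_\la\Psi'_\la|$ for all vectors $b$, with $C_1$ independent of $T$.

Now use the neck around $C$ to build the sections $\Psi_\la$. By (\ref{psi}) they are bounded on $R_g$ uniformly in $T$. By Proposition~\ref{band}, the matrix $\ell_w(\Psi_\la)$ has an invertible limit. Hence they form a basis, and $\sup_{R_g}|\Psi|\le C_2\max_w|\ell_w(\Psi)|$ for every $\Psi\in H^0(R_I,L^k)$. The two inequalities show that $\mathsf M(\tau)$ is injective.
\end{proof}

For $k\ge4$, consider the block in which all common edges have value 2. Its rows and columns are indexed by the values $w,\la\in\{0,2,4\}$ on $C$ and $C'$. Up to constant factors of modulus 1, it depends only on $S$, $k$ and $\tau$. We describe its limit in terms of the bending of quadrilaterals (see \cite{KM}).

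For unit vectors $\zeta_1,\dots,\zeta_4\in\C^2$ put $\mathsf x_j=4\zeta_j\zeta_j^*-2$. Suppose that $\sum\mathsf x_j=0$ and $\mathsf x_1+\mathsf x_2=wH$. Let $\mathsf b=\mathsf x_2+\mathsf x_3$ have eigenvalues $\pm b$, with $b\ge0$. For an $\SL_2$-invariant polynomial $J$ of degree 2 in each $\zeta_j$, put
\begin{equation}\label{mw}
\sigma_w(J)=\int e^{isb^2}J(\zeta_1,e^{-2is\mathsf b}\zeta_2,e^{-2is\mathsf b}\zeta_3,\zeta_4)\,\chi_w^{-1}.
\end{equation}
The integral is over the centralizer of $wH$ in $\SU(2)$, acting on $\zeta_1$ and $\zeta_2$, and $\chi_w$ is its character of weight $w$.

\begin{lem}\label{quad}
Put $\tau=2ks/\pi$. After multiplying rows and columns by nowhere vanishing holomorphic functions of $s$, the block converges as $k\to\infty$ to $(\sigma_w(J_\la))$, locally uniformly for $\im s>0$. Here $J_0,J_2,J_4$ is a basis of the invariants.
\end{lem}

\begin{proof}
On the three fibres, the holonomies of fixed generators of $\pi_1(S)$ are $1+O(1/k)$. So we can choose a gauge on $S$ in which $A$ and its derivative along the fibre are $O(1/k)$. We can also arrange that $A=\frac i{2k}\mathsf x_j\,d\varphi$ near the $j$th hole, and that $A=-\frac i{2k}\mathsf b\,d\varphi$ on the neck, seen from the side of the holes $2,3$. Expanding the relations between the holonomies shows that these matrices converge, with their derivatives, to the family used in (\ref{mw}).

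By (\ref{weights}) and (\ref{bound}), the terms of (\ref{psi}) with $n_0>0$ are exponentially small. On the top component $U_\la$ the neck operator is $e^{is(b^2+\la^2)}e^{2is\mathsf b}$. By (\ref{cauchy}), on the top components each of the two trinions contributes $V(0)+O(k^{-1/2})$. By (\ref{phi}), $V(0)$ is the Clebsch--Gordan invariant times the constant $\mathsf n$. That constant is bounded above by (\ref{bound}), and below because $|\phi_0|\le1$ and the other $\phi_j$ are bounded.

Let $J_\la$ be the contraction of the two invariants over $U_\la$. By invariance, $e^{2is\mathsf b}$ on the neck can be replaced by $e^{-2is\mathsf b}$ at the holes $2,3$. Returning to the gauge (\ref{std}) at the holes amounts to evaluating on $\bigotimes\zeta_j^2$. Finally $k\omega(A,\dot A)=O(1/k)$. So, up to $o(1)$, the covariant constant frame is the one in which $\bigotimes\zeta_j^2$ moves orthogonally to itself. This accounts for the factor $\chi_w^{-1}$.
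\end{proof}

\subsection*{A zero of the limit determinant}

The invariants are spanned by $f^2,ff',f'^2$, where $f=[\zeta_2,\zeta_1][\zeta_3,\zeta_4]$ and $f'=[\zeta_2,\zeta_3][\zeta_1,\zeta_4]$. For $w=4$ we have $\mathsf b=0$, $f=0$ and $|f'|=1$. So the limit determinant is a nonzero constant times
\[
d(s)=\sigma_0(f^2)\,\sigma_2(ff')-\sigma_0(ff')\,\sigma_2(f^2).
\]
Computing in an eigenbasis of $\mathsf b$, we find that the values of $f$ and $f'$ in (\ref{mw}) have the form
\[
f=\tfrac14\bigl(\eta_+e^{-2isb}+\eta_-e^{2isb}\bigr)^2,\qquad f'=\eta_+\eta_-,\qquad|\eta_\pm|=1\pm b/4 .
\]
The values at $s=0$ determine $\eta_\pm$ up to a common sign.

For $w=0$ we may take $\eta_\pm=1\pm b/4$, and the measure is $b\,db/8$ on $[0,4]$. For $w=2$ take
\[
\zeta_{1,2}=\bigl(\tfrac{\sqrt3}2e^{i\psi},\pm\tfrac12e^{-i\psi}\bigr),\qquad\zeta_{3,4}=\bigl(\pm\tfrac12,\tfrac{\sqrt3}2\bigr),\qquad0\le\psi\le\pi .
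\]
Then $b=2\sqrt3\sin\psi$ and $\eta_\pm=\frac{\sqrt3}2\pm(\sin\psi-\frac i2\cos\psi)$, and we integrate against $e^{-2i\psi}d\psi/\pi$.

Each of the four integrals is a sum of oscillatory integrals with phases $b^2-2nb$, where $n\in\{0,\pm2,\pm4\}$. Let $1\le\im s\le4$, let $\re s$ be large and positive, and put $\varrho=(\pi i/s)^{1/2}$. Stationary phase gives the following; the leading stationary point is shown on the right.
\begin{align*}
\sigma_0(f^2)&=\tfrac\varrho4\,e^{-16is}(1+\ep_1)&&(n=4,\ b=4),\\
\sigma_0(ff')&=\tfrac\varrho4\,e^{-4is}\bigl(\tfrac{27}{64}+\ep_2\bigr)&&(n=2,\ b=2),\\
\sigma_2(f^2)&=-\tfrac\varrho\pi\,e^{(12-16\sqrt3)is}\Bigl(\tfrac{(1+\sqrt3/2)^4}{16\sqrt{8\sqrt3-12}}+\ep_3\Bigr)&&(n=4,\ \psi=\tfrac\pi2),\\
\sigma_2(ff')&=\tfrac\varrho\pi\,e^{-4is}\Bigl(\tfrac{329}{1728\sqrt2}+\ep_4\Bigr)&&(n=2,\ b=2).
\end{align*}
In the last line there are two points with $b=2$. They have amplitudes $(5\mp i\sqrt2)^4/1728$, and $|db/d\psi|=2\sqrt2$ at both.

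In the first three lines, every other stationary point either contributes $O(1/s)$ or has phase larger by more than 11. So $|\ep_1|,|\ep_2|,|\ep_3|<10^{-3}$. In the last line, the point $n=2$, $\psi=\pi/2$ contributes at most $0.097e^{-2.14}$. The points $n=0$, $\psi=0,\pi$ together contribute at most $0.145e^{-4}$. The remaining ones have phase larger by at least 16. So $|\ep_4|<0.015$. Therefore
\[
d(s)=\frac{\varrho^2}{4\pi}e^{-20is}\bigl(0.135+0.235\,e^{i\vartheta s}+\ep\bigr),\qquad|\ep|<0.02,
\]
where $\vartheta=28-16\sqrt3=0.287\ldots$

Consider the rectangle $1\le\im s\le4$, $2\pi j\le\vartheta\re s\le2\pi(j+1)$. The function $0.135+0.235e^{i\vartheta s}$ has a zero inside it, and has modulus greater than $0.04$ on its boundary. By Rouch\'e's theorem, $d$ has an isolated zero there when the integer $j$ is large.

\begin{proof}[Proof of Theorem~\ref{main}(4)]
By Lemma~\ref{quad} and Hurwitz' theorem, for all $k\ge k_1$ the determinant of our block vanishes at some $\tau$ with $\im\tau>m_0$. Here $k_1$ depends only on $S$, so it is an absolute constant. Then $\det\mathsf M(\tau)=0$. By Lemma~\ref{nonzero} and Hurwitz' theorem again, for large $T$ the function $\det\mathsf M(\cdot,T)$ vanishes at a nearby point.

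At that point the $\Psi'_\la$ form a basis of $H^0(R_I,L^k)$, by Proposition~\ref{band} applied to $\Gamma'$. So the forms $\ell_w$ are linearly dependent, and this complex structure lies in $D_k$.
\end{proof}

\begin{thebibliography}{ADW}

\bibitem[A]{A} J. E. Andersen, Mapping class group invariant unitarity of the Hitchin connection over Teichm\"uller space, arXiv:1206.2635.

\bibitem[ADW]{ADW} S. Axelrod, S. Della Pietra and E. Witten, Geometric quantization of Chern--Simons gauge theory, J. Differential Geom. 33 (1991).

\bibitem[BL]{BL} A. Beauville and Y. Laszlo, Conformal blocks and generalized theta functions, Comm. Math. Phys. 164 (1994).

\bibitem[Be]{Be} F. A. Berezin, The method of second quantization, Academic Press, 1966.

\bibitem[BH]{BH} I. Biswas and J. Hurtubise, Degenerations of bundle moduli, arXiv:2109.13358.

\bibitem[BPU]{BPU} D. Borthwick, T. Paul and A. Uribe, Legendrian distributions with applications to relative Poincar\'e series, Invent. Math. 122 (1995).

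\bibitem[Bu]{Bu} P. Buser, Geometry and spectra of compact Riemann surfaces, Birkh\"auser, 1992.

\bibitem[D]{D} S. K. Donaldson, Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles, Proc. London Math. Soc. 50 (1985).

\bibitem[GK]{GK} K. Gaw\c edzki and A. Kupiainen, SU(2) Chern--Simons theory at genus zero, Comm. Math. Phys. 135 (1991).

\bibitem[H]{H} N. Hitchin, Flat connections and geometric quantization, Comm. Math. Phys. 131 (1990).

\bibitem[HJ]{HJ} J. Hurtubise and L. C. Jeffrey, Representations with weighted frames and framed parabolic bundles, arXiv:math/9906026.

\bibitem[JW]{JW} L. C. Jeffrey and J. Weitsman, Bohr--Sommerfeld orbits in the moduli space of flat connections and the Verlinde dimension formula, Comm. Math. Phys. 150 (1992).

\bibitem[K]{K} V. G. Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge University Press, 1990.

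\bibitem[KM]{KM} M. Kapovich and J. Millson, The symplectic geometry of polygons in Euclidean space, J. Differential Geom. 44 (1996).

\bibitem[N]{N} Y. Nohara, Lagrangian fibrations and theta functions, arXiv:math/0604330.

\bibitem[PS]{PS} A. Pressley and G. Segal, Loop groups, Oxford University Press, 1986.

\bibitem[RRS]{RRS} V. Rabinovich, S. Roch and B. Silbermann, Limit operators and their applications in operator theory, Birkh\"auser, 2004.

\bibitem[RSW]{RSW} T. R. Ramadas, I. M. Singer and J. Weitsman, Some comments on Chern--Simons gauge theory, Comm. Math. Phys. 126 (1989).

\bibitem[S]{S} G. Segal, The definition of conformal field theory, in Topology, geometry and quantum field theory, Cambridge University Press, 2004.

\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, Conformal field theory on universal family of stable curves with gauge symmetries, Adv. Stud. Pure Math. 19 (1989).

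\bibitem[T]{T} A. N. Tyurin, On Bohr--Sommerfeld bases, Izv. Math. 64 (2000), 1033--1064; numbering as in arXiv:math/9909084.

\end{thebibliography}

\end{document}
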